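\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\allowdisplaybreaks

\begin{document}

\title[The Hikami--Lovejoy Duality]{A Short Proof of the Hikami--Lovejoy Duality for Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hikami and Lovejoy showed that the generalized Kontsevich--Zagier series of the torus knot $(2,2t+1)$ is dual, at roots of unity, to a generalized $U$-function. We prove this by a short induction which uses only the $q$-binomial theorem and the $q$-Chu--Vandermonde sum. The same transformation leads to their vector-valued duality and to their cyclotomic and Hecke-type expansions.
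\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

One of the basic examples in Zagier's theory of quantum modular forms~\cite{Za10} is the Kontsevich--Zagier series $F(q):=\sum_{n\ge0}(q)_n$ of~\cite{Za01}, which terminates whenever $q$ is a root of unity. Here and below
\[
(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j),
\qquad
\qb{n}{k}_q:=\frac{(q)_n}{(q)_k(q)_{n-k}},
\]
with $1/(q)_n=0$ for $n<0$, and $\zeta_N$ is any primitive $N$th root of unity. Bryson, Ono, Pitman and Rhoades~\cite{BOPR} discovered that
\begin{equation}\label{BOPR}
F(\zeta_N^{-1})=U(-1;\zeta_N),
\end{equation}
where $U(x;q):=\sum_{n\ge0}(-xq)_n(-q/x)_n\,q^{n+1}$ counts strongly unimodal sequences.

Both sides of~\eqref{BOPR} are attached to the trefoil. For the torus knot $T_{(2,2t+1)}$ with $t\ge1$, the corresponding series are due to Hikami~\cite{Hi04,Hi06} and to Hikami and Lovejoy~\cite{HL}, respectively.

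\begin{definition}
The generalized Kontsevich--Zagier series and $U$-function are
\begin{align*}
F_t(q)&:=q^t\sum_{k_t\ge\dots\ge k_1\ge0}(q)_{k_t}
\prod_{i=1}^{t-1}q^{k_i(k_i+1)}\qb{k_{i+1}}{k_i}_q,\\
U_t(x;q)&:=q^{-t}\sum_{k_t\ge\dots\ge k_1\ge1}(-xq)_{k_t-1}(-q/x)_{k_t-1}\,q^{k_t}
\prod_{i=1}^{t-1}q^{k_i^2}\qb{k_{i+1}+k_i-i+2\sum_{j=1}^{i-1}k_j}{k_{i+1}-k_i}_q.
\end{align*}
\end{definition}

The aim of this paper is a simple proof of the main theorem of~\cite{HL}.

\begin{theorem}[Hikami--Lovejoy]\label{thm:dual}
For all $t,N\ge1$,
\[
F_t(\zeta_N^{-1})=U_t(-1;\zeta_N).
\]
\end{theorem}

The original proof identifies both sides with a value of the colored Jones polynomial. For $F_t$ it relies on a multisum which Hikami had found by solving difference equations. For $U_t$ it inserts the Rosso--Jones--Morton formula~\cite{Mo,RJ} into the inverse of Habiro's cyclotomic expansion~\cite{Ha}, converts the result to a $(2t-1)$-fold sum by means of two families of Bailey pairs from~\cite{Lo14}, and then evaluates $t$ of the sums. When $t=1$ there are other proofs, by recursions~\cite{BOPR}, by a classical transformation (Lovejoy~\cite{Lo21}), and by Bailey pairs (Dousse and Lovejoy~\cite{DL}, who embed~\eqref{BOPR} in a different infinite family). For general $t$ we know of no proof besides the original one.

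We use none of these results. Instead we transform one multisum directly into the other. Throughout the paper we write
\[
p:=q^{-1}.
\]

\begin{theorem}\label{thm:generic}
For all $t,N\ge1$ and indeterminate $q$,
\begin{equation}\label{generic}
U_t(-q^N;q)=q^{t(N^2-1)}\sum_{N>k_t\ge\dots\ge k_1\ge0}
\frac{(p^{1-N};p)_{k_t}(p^{1+N};p)_{k_t}}{(p;p)_{k_t}}
\prod_{i=1}^{t-1}p^{k_i(k_i+1)}\qb{k_{i+1}}{k_i}_p.
\end{equation}
\end{theorem}

Theorem~\ref{thm:dual} is the case $q=\zeta_N$. To prove~\eqref{generic} we apply a single one-fold transformation $t$ times, each time exchanging a summation in base $q$ for one in base $p$.

That transformation is a limiting case of one of Sears~\cite[(III.12)]{GR}, so for $t=1$ our argument is of the same kind as Lovejoy's~\cite{Lo21}. It rests on expanding a Gaussian polynomial by the $q$-binomial theorem. Macdonald~\cite{Ma} used this device on Zeilberger's KOH formula~\cite{Ze}, whose products have the same shape as those in $U_t$, and it is used in the opposite direction in the proof of \cite[Prop.~3.2]{HL}. Moving one index at a time across a duality is also familiar from the connected sums of Seki and Yamamoto~\cite{SY}. Our contribution is the observation that the outer factor of $U_t(-q^N;q)$ reproduces itself at every step, so that the transformation iterates and ends at the summand of $F_t(p)$.

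Section~2 contains the whole proof of Theorems~\ref{thm:dual} and~\ref{thm:generic}. The later sections recover the other principal results of~\cite{HL}: the vector-valued duality in Section~3, and the cyclotomic and Hecke-type expansions in Section~4. Some remarks and an appendix of examples end the paper.

\section{A Multisum Transformation and the Duality}

We need two classical finite sums. They are the $q$-binomial theorem \cite[(II.4)]{GR}, rewritten using $(p;p)_i=(-1)^ip^{i(i+1)/2}(q)_i$, and the $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} with lower parameter zero:
\begin{gather}
\frac{(zq)_j}{(q)_j}=\sum_{i=0}^{j}\frac{z^i}{(p;p)_i\,(q)_{j-i}},\label{qbin}\\
\sum_{j=0}^{M}\frac{(q^{-M})_j\,(b)_j}{(q)_j}\,q^j=b^M.\label{chu}
\end{gather}
Fix $N\ge1$, and for $n\ge0$ put
\[
u_n:=q^n\,(q^{1-N})_{n-1}\,(q^{1+N})_{n-1},
\]
where as usual $(a)_{-1}=1/(1-a/q)$. Since $u_n=0$ for $n>N$, all sums in this section are finite. From $(1-q^{j-N})(1-q^{j+N})=q^{2j}(1-p^{j-N})(1-p^{j+N})$ we get
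\begin{equation}\label{w}
w_n:=p^{n^2}u_n=(p^{1-N};p)_{n-1}\,(p^{1+N};p)_{n-1}.
\end{equation}

\begin{lemma}\label{lem:step}
For $r\ge0$ and any $z$,
\[
\sum_{j\ge0}\frac{(zq)_j}{(q)_j}\,u_{r+j}
=\sum_{i\ge0}\frac{z^i\,q^{N^2-(r+i)^2}}{(p;p)_i}\,u_{r+i}.
\]
\end{lemma}

\begin{proof}
We have $u_{n+j}=u_n\,q^j(q^{n-N})_j(q^{n+N})_j$. For $0\le n\le N$, equation~\eqref{chu} with $M=N-n$ and $b=q^{N+n}$ therefore gives
\begin{equation}\label{eigen}
\sum_{j\ge0}\frac{u_{n+j}}{(q)_j}=q^{N^2-n^2}u_n,
\end{equation}
and for $n>N$ both sides vanish. Now expand the left side of the lemma by~\eqref{qbin}, and evaluate the coefficient of $z^i$ by~\eqref{eigen} with $n=r+i$.
\end{proof}

Iterating the lemma gives the following.

\begin{prop}\label{prop:main}
For integers $t,k_0\ge0$ and any $z_0,\dots,z_{t-1}$,
\begin{multline}\label{main}
\sum_{k_t\ge\dots\ge k_1\ge k_0}u_{k_t}\prod_{i=0}^{t-1}q^{k_i^2}\,
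\frac{(z_0\cdots z_i\,q^{1+2k_0+\dots+2k_i})_{k_{i+1}-k_i}}{(q)_{k_{i+1}-k_i}}\\
=q^{tN^2}\sum_{n_0\ge\dots\ge n_t=0}u_{k_0+n_0}
\prod_{i=0}^{t-1}\frac{z_i^{n_i}\,p^{n_i^2}}{(p;p)_{n_i-n_{i+1}}}.
\end{multline}
\end{prop}

\begin{proof}
For $t=0$ both sides equal $u_{k_0}$. Let $t\ge1$ and put $z=z_0q^{2k_0}$. On the left, the factors with $i\ge1$ are those of the case $t-1$, with $k_1$ in place of $k_0$ and with parameters $zz_1,z_2,\dots,z_{t-1}$. By induction the left side is thus
\[
q^{(t-1)N^2}\sum_{n_1\ge\dots\ge n_t=0}\ \prod_{i=1}^{t-1}\frac{z_i^{n_i}\,p^{n_i^2}}{(p;p)_{n_i-n_{i+1}}}
\cdot\Biggl\{q^{k_0^2}z^{n_1}\sum_{k_1\ge k_0}\frac{(zq)_{k_1-k_0}}{(q)_{k_1-k_0}}\,u_{k_1+n_1}\Biggr\}.
\]
By Lemma~\ref{lem:step} with $r=k_0+n_1$, the expression in braces equals
\[
q^{N^2}\sum_{n_0\ge n_1}\frac{z^{n_0}\,q^{k_0^2-(k_0+n_0)^2}}{(p;p)_{n_0-n_1}}\,u_{k_0+n_0}.
\]
The numerator is $z_0^{n_0}p^{n_0^2}$, which completes the induction.
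\end{proof}

It remains only to specialize.

\begin{proof}[Proof of Theorems~\ref{thm:dual} and~\ref{thm:generic}]
In~\eqref{main} take $k_0=1$, $z_0=p^2$ and $z_1=\dots=z_{t-1}=p$. On the left the factor with $i=0$ is $q$, and for $i\ge1$ we have
\[
\frac{(q^{1-i+2k_1+\dots+2k_i})_{k_{i+1}-k_i}}{(q)_{k_{i+1}-k_i}}
=\qb{k_{i+1}+k_i-i+2\sum_{j=1}^{i-1}k_j}{k_{i+1}-k_i}_q.
\]
So the left side is $q^{t+1}U_t(-q^N;q)$. On the right we have
\[
u_{1+n_0}\,p^{n_0^2+2n_0}=q\,w_{n_0+1},
\qquad
\prod_{i=0}^{t-1}\frac1{(p;p)_{n_i-n_{i+1}}}=\frac1{(p;p)_{n_0}}\prod_{i=1}^{t-1}\qb{n_{i-1}}{n_i}_p.
\]
Using~\eqref{w} and renaming $n_i$ as $k_{t-i}$, we obtain~\eqref{generic}.

No denominator in~\eqref{generic} vanishes at $q=\zeta_N$, because $k_t<N$. At this point $q^N=p^N=1$, so the left side becomes $U_t(-1;\zeta_N)$. On the right the prefactor becomes $p^t$ and the fraction becomes $(p;p)_{k_t}$. The result is $F_t(\zeta_N^{-1})$, whose terms with $k_t\ge N$ are zero.
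\end{proof}

\section{The Vector-Valued Case}

Let $1\le m\le t$, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. Define the polynomials
\[
A_n(q):=\sum_{\substack{k_1,\dots,k_{t-1}\ge0\\ k_t=n}}
q^{k_1^2+\dots+k_{t-1}^2+k_m+\dots+k_{t-1}}\prod_{i=1}^{t-1}\qb{k_{i+1}+\chi(i=m-1)}{k_i}_q,
\]
and write $P_i:=\sum_{j=1}^i\bigl(2k_j-\chi(j\ge m)\bigr)$. The vector-valued series of~\cite{Hi06,HL} are
\begin{align*}
F_t^{(m)}(q)&:=q^t\sum_{n\ge0}(q)_n\,A_n(q),\\
U_t^{(m)}(x;q)&:=q^{-t}\sum_{\substack{k_t\ge\dots\ge k_1\ge0\\ k_m\ge1}}
(-xq)_{k_t-1}(-q/x)_{k_t-1}\,q^{k_t}\prod_{i=1}^{t-1}q^{k_i^2}\qb{k_{i+1}-k_i+P_i}{k_{i+1}-k_i}_q.
\end{align*}
They reduce to $F_t$ and $U_t$ when $m=1$. The last assertion below is \cite[Theorem~5.5]{HL}.

\begin{theorem}\label{thm:vector}
For $N\ge1$,
\begin{equation}\label{vector}
U_t^{(m)}(-q^N;q)=q^{t(N^2-1)}\sum_{n=0}^{N-1}\frac{(p^{1-N};p)_n(p^{1+N};p)_n}{(p;p)_n}\,A_n(p).
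\end{equation}
In particular, $F_t^{(m)}(\zeta_N^{-1})=U_t^{(m)}(-1;\zeta_N)$.
\end{theorem}

We keep track of the sums with the lower triangular matrices, indexed by $n,k\ge0$,
\[
B_{n,k}:=\frac{p^{k^2}}{(p;p)_{n-k}},\qquad
X:=\operatorname{diag}(1,p,p^2,\dots),\qquad
D_m:=B^mX-XB^m.
\]
We also use the column vector $e:=(1,0,0,\dots)^{T}$ and the finitely supported row vector $w:=(w_0,w_1,\dots)$. The only further ingredient is a commutation relation. It is a form of the conservation law for the rank one quantum $Q$-system (compare~\cite{DK}), and we verify it directly.

\begin{lemma}\label{lem:comm}
We have $D_m\,BX=BX^{-1}D_m$.
\end{lemma}

\begin{proof}
Let $S_{n,k}:=\chi(n=k+1)$. The matrices $D_1$, $SBX$ and $BX^{-1}S$ all have $(n,k)$ entry $p^{k^2+k}/(p;p)_{n-k-1}$. Hence $D_1BX=BX^{-1}SBX=BX^{-1}D_1$. With $H:=XB+BX^{-1}$, multiplying out shows that
\[
D_m\,BX-BX^{-1}D_m=(B^mH-HB^m)X.
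\]
By the case $m=1$, the matrix $B$ commutes with $H$. Therefore so does $B^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
When $k_0=0$ and $z_i=p^{\epsilon_i}$, the right side of~\eqref{main} is
\[
q^{tN^2}\,w\,(X^{\epsilon_0}B)\cdots(X^{\epsilon_{t-1}}B)\,e.
\]
Choose $\epsilon_i=\chi(i\ge m)$. On the left side of~\eqref{main}, the terms with $k_m\ge1$ add up to $q^tU_t^{(m)}(-q^N;q)$. The other terms have $k_0=\dots=k_m=0$, and they form the left side of~\eqref{main} with $t-m$ in place of $t$ and all parameters equal to $p$. Put $h:=(BX)^{t-m}e$, so that $(XB)^{t-m}e=Xh$ because $Xe=e$. Then
\[
q^tU_t^{(m)}(-q^N;q)=q^{tN^2}\,wB^mXh-q^{(t-m)N^2}\,wXh.
\]
Replacing $q$ by $p$ sends $u_n$ to $p^nw_n$, and so turns~\eqref{eigen} into $wXB=p^{N^2}wX$. The subtracted term is therefore $q^{tN^2}wXB^mh$. By Lemma~\ref{lem:comm},
\begin{equation}\label{Ug}
U_t^{(m)}(-q^N;q)=q^{t(N^2-1)}\,wg,
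\qquad
g:=D_mh=(BX^{-1})^{t-m}(1-X)B^me.
\end{equation}
Written out, the entries of $g$ are
\[
g_{n_t}=\sum_{n_t\ge\dots\ge n_1\ge0}
\frac{(1-p^{n_m})\,p^{n_1^2+\dots+n_{t-1}^2-n_m-\dots-n_{t-1}}}
{(p;p)_{n_t-n_{t-1}}\cdots(p;p)_{n_2-n_1}(p;p)_{n_1}},
\]
where $n_t$ is fixed. Only terms with $n_m\ge1$ contribute. Thus $g_0=0$, and the substitution $n_i=k_i+\chi(i\ge m)$ gives $g_{n+1}=A_n(p)/(p;p)_n$. This proves~\eqref{vector}, and we may set $q=\zeta_N$ as in Section~2.
\end{proof}

\section{The Colored Jones Polynomial and Hecke-Type Formulae}

The link with knots, which is the starting point of~\cite{HL}, can now be deduced. Put
\[
\theta_N:=\sum_{k=-N}^{N-1}(-1)^kq^{-(2t+1)k(k+1)/2+mk}.
\]

\begin{prop}\label{prop:jones}
For $N\ge1$,
\begin{equation}\label{jones}
U_t^{(m)}(-q^N;q)=\frac{(-1)^Nq^{t(N^2-1)+N(N+1)/2}}{1-q^N}\,\theta_N.
\end{equation}
\end{prop}

For $m=1$ the right side is the Rosso--Jones--Morton expression~\cite{Mo,RJ} for the $N$-colored Jones polynomial of the left-handed torus knot $T^*_{(2,2t+1)}$, in the normalization of \cite[\S3]{HL}. So~\eqref{jones} says that the sum defining $U_t(-q^N;q)$ is the cyclotomic expansion of this polynomial, which is \cite[Prop.~3.2]{HL}.

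The proof uses two more classical sums. They are the other $q$-Chu--Vandermonde sum \cite[(II.7)]{GR} and the identity behind the limiting case of the Bailey lemma~\cite{An}:
\begin{gather}
\sum_{j=0}^M\frac{(p^{-M};p)_j(b;p)_j}{(p;p)_j(c;p)_j}\Bigl(\frac{cp^M}{b}\Bigr)^j=\frac{(c/b;p)_M}{(c;p)_M},\label{chu2}\\
\sum_{k=r}^n\frac{a^kp^{k^2}}{(p;p)_{n-k}(p;p)_{k-r}(ap;p)_{k+r}}
=\frac{a^rp^{r^2}}{(p;p)_{n-r}(ap;p)_{n+r}}\qquad(0\le r\le n).\label{bailey}
\end{gather}
The expansion~\eqref{gpsi} below is a Bailey pair for $A_n$, of the kind Lovejoy~\cite{Lo22} used to prove Hikami's strange identities.

\begin{proof}[Proof of Proposition~\ref{prop:jones}]
For $r\in\mathbb Z$ define column vectors by
\[
\varphi^{(r)}_n:=\frac1{(p;p)_{n-r}(p;p)_{n+r}},
\qquad
\psi^{(r)}_n:=(1-p^{n-r})\,\varphi^{(r)}_n=\frac1{(p;p)_{n-r-1}(p;p)_{n+r}}.
\]
They satisfy $\varphi^{(-r)}=\varphi^{(r)}$ and $\psi^{(-1-r)}=\psi^{(r)}$. The cases $a=1$ and $a=p$ of~\eqref{bailey} give
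\[
B\varphi^{(r)}=p^{r^2}\varphi^{(r)},\qquad BX^{-1}\psi^{(r)}=p^{r^2+r}\psi^{(r)}.
\]
Since $(p^{-n};p)_{2n}=0$ for $n\ge1$, the $q$-binomial theorem gives $e=\sum_r(-1)^rp^{r(r-1)/2}\varphi^{(r)}$. By symmetry in $r$, it follows that for either choice of sign
\[
B^me=\sum_r(-1)^rp^{mr^2+r(r\pm1)/2}\varphi^{(r)}.
\]
Taking the upper sign in $B^me$ and the lower sign in $XB^me$, we find that $(1-X)B^me=\sum_r(-1)^rp^{mr^2+r(r+1)/2}\psi^{(r)}$. Hence the vector in~\eqref{Ug} is
\begin{equation}\label{gpsi}
g=\sum_r(-1)^rp^{(2t+1)r(r+1)/2-mr}\,\psi^{(r)}.
\end{equation}
For $r\ge N$ we have $w\psi^{(r)}=0$. For $0\le r<N$, equation~\eqref{chu2} with $M=N-1-r$ gives
\begin{align*}
w\psi^{(r)}&=\frac{w_{r+1}}{(p;p)_{2r+1}}\sum_{j\ge0}
\frac{(p^{r+1-N};p)_j(p^{r+1+N};p)_j}{(p;p)_j(p^{2r+2};p)_j}\\
&=\frac{w_{r+1}\,(p^{r+1-N};p)_{N-1-r}}{(p;p)_{N+r}}
=\frac{(p^{1-N};p)_{N-1}}{(p;p)_N}
=\frac{(-1)^Nq^{N(N+1)/2}}{1-q^N}.
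\end{align*}
By symmetry, $w\psi^{(r)}$ takes this value for $-N\le r<N$ and is zero otherwise. Now~\eqref{jones} follows from~\eqref{Ug} and~\eqref{gpsi}.
\end{proof}

Interpolating the values~\eqref{jones} gives the Hecke-type formula of \cite[Theorems~1.3 and~5.6]{HL}.

\begin{theorem}[Hikami--Lovejoy]\label{thm:hecke}
For $0<|q|<1$ and nonzero $x\notin\{q^{\pm1},q^{\pm2},\dots\}$,
\begin{multline*}
U_t^{(m)}(-x;q)=-q^{-\frac t2-\frac m2+\frac38}\,\frac{(xq)_\infty(q/x)_\infty}{(q)_\infty^2}\\
\times\Biggl(\sum_{\substack{r,s\ge0\\ r+s\ \mathrm{odd}}}-\sum_{\substack{r,s<0\\ r+s\ \mathrm{odd}}}\Biggr)
\frac{(-1)^{\frac{r-s-1}2}\,q^{\frac18r^2+\frac{4t+3}4rs+\frac18s^2+\frac{1+m+t}2r+\frac{1-m+t}2s}}{1-xq^{\frac{r+s+1}2}}.
\end{multline*}
\end{theorem}

\begin{proof}
Let $R_M$ be the sum of the terms of $U_t^{(m)}(-x;q)$ with $k_t\le M$. It is a polynomial of degree less than $M$ in $y=x+1/x$, and at $x=q^N$ with $1\le N\le M$ it takes the value~\eqref{jones}. The product $(xq)_M(q/x)_M$ has degree $M$ in $y$, with simple zeros at these points, and
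\[
\prod_{\substack{1\le j\le M\\ j\ne N}}(1-q^{j+N})(1-q^{j-N})
=\frac{(-1)^{N-1}q^{-N(N-1)/2}\,(q)_{M-N}(q)_{M+N}}{(1-q^N)(1-q^{2N})}.
\]
Partial fractions in $y$ therefore give
\[
\frac{R_M}{(xq)_M(q/x)_M}
=-q^{-t}\sum_{N=1}^M\frac{q^{(t+1)N^2}\theta_N}{(q)_{M-N}(q)_{M+N}}\cdot\frac{1-q^{2N}}{(1-xq^N)(1-q^N/x)}.
\]
The last fraction equals $1/(1-xq^N)-1/(1-xq^{-N})$. Since $m\le t$, we have $|q^{(t+1)N^2}\theta_N|\le2N|q|^{N(N+1)/2}$. Letting $M\to\infty$ by dominated convergence, we obtain
\[
U_t^{(m)}(-x;q)=-q^{-t}\,\frac{(xq)_\infty(q/x)_\infty}{(q)_\infty^2}
\sum_{n\ne0}\operatorname{sgn}(n)\sum_{k=-|n|}^{|n|-1}
\frac{(-1)^kq^{(t+1)n^2-\frac{2t+1}{2}k(k+1)+mk}}{1-xq^n}.
\]
As in~\cite{HL}, the substitution $r=n+k$, $s=n-k-1$ finishes the proof.
\end{proof}

For $|q|<|x|<|q|^{-1}$, writing each term as a geometric series in $x$ or $1/x$ gives the triple sum also recorded in~\cite{HL}.

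\section{Concluding Remarks}

The duality between $F_t$ and $U_t$ has been reduced to two properties of the sequence $u_n$. The eigenvector relation~\eqref{eigen} lets it pass through each summation, and~\eqref{w} rewrites it in base $q^{-1}$ at the end. Two questions suggest themselves.

First, the proof of Theorem~\ref{thm:dual} works equally well with $z_1,\dots,z_{t-1}$ left free, and so places the duality in a $(t-1)$-parameter family of identities at roots of unity. It would be interesting to know which other members are quantum modular.

Second, Lovejoy and Osburn~\cite{LO1,LO2} have obtained further generalizations of~\eqref{BOPR} from the colored Jones polynomials of double twist knots. We have not determined whether these also follow by iterating Lemma~\ref{lem:step}.

\appendix
\section{Examples: $t=2$ and $3$}

For $t=2$ the proof of Theorem~\ref{thm:generic} consists of two applications of Lemma~\ref{lem:step}, first with $z=q^{2k-1}$ and then with $z=1$:
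\begin{align*}
q^2U_2(-q^N;q)=\sum_{k\ge1}q^{k^2}\sum_{j\ge0}\frac{(q^{2k})_j}{(q)_j}\,u_{k+j}
&=q^{N^2}\sum_{i\ge0}\frac{p^{i^2+i}}{(p;p)_i}\sum_{k\ge1}u_{k+i}\\
&=q^{2N^2}\sum_{n\ge i\ge0}\frac{p^{i^2+i}\,w_{n+1}}{(p;p)_i\,(p;p)_{n-i}}.
\end{align*}
When $N=2$, the two sides of~\eqref{generic} are
\[
1+(1-p)(1-q^3)(q+q^2+q^4)
\qquad\text{and}\qquad
q^6\bigl(1-q(1-p^3)(1+p^2)\bigr).
\]
Each equals $q^2+q^4-q^5+q^6-q^7$, the Jones polynomial of $T^*_{(2,5)}$. At $q=-1$ we find $F_2(-1)=U_2(-1;-1)=5$.

For $t=3$ and $m=2$ we have $A_0(q)=1+q$ and $A_1(q)=1+q+q^2+q^3+q^4+q^6$. When $N=2$, both sides of~\eqref{vector} equal $q+q^3+q^5-q^{10}$, in agreement with~\eqref{jones}. At $q=-1$ we find $F_3^{(2)}(-1)=U_3^{(2)}(-1;-1)=-4$.

\end{document}
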